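\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}\newcommand{\HH}{\mathcal H}\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}\newcommand{\AAA}{\mathcal A}\newcommand{\TT}{\mathcal T}
\newcommand{\eps}{\varepsilon}\newcommand{\uK}{\underline K_0}
\DeclareMathOperator{\her}{her}\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cu}{Cu}\DeclareMathOperator{\dist}{dist}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\title{\bf Reduction of the local spectrum for $AH$ algebras with the ideal property and arbitrary dimension growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Abstract: Let $A$ be an $AH$ algebra whose closed two-sided ideals are generated by their projections. No restriction is placed on the dimensions of the local spectra. We prove that $A$ is an inductive limit of direct sums of dimension drop interval algebras and homogeneous algebras over points, intervals, circles and the two-dimensional complexes $T_{II,k}$ if and only if $A$ has strict comparison. This is also equivalent to finite nuclear dimension, and to the existence of an $AH$ decomposition with no dimension growth. In particular, the known classification of $AH$ algebras with the ideal property extends to all $\mathcal Z$-stable ones.

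\bigskip\noindent\textbf{\S1. Introduction}\medskip

An $AH$ algebra is an inductive limit $A=\lim(A_n,\phi_{n,m})$ in which every $A_n$ is a finite direct sum of blocks $PM_l(C(X))P$, with $X$ a compact metric space and $P$ a projection. It has the \emph{ideal property} if its closed two-sided ideals are generated by their projections. Let $T_{II,k}=S^1\cup_k e^2$ and $T_{III,k}=S^2\cup_k e^3$, with attaching maps of degree $k\geq2$. Let $I_k$ be the algebra of functions in $C([0,1],M_k)$ that are scalar at both endpoints. An \emph{$A\mathcal{HD}$ algebra} is an inductive limit of finite direct sums of algebras $M_l(I_k)$ and of blocks over $\{pt\}$, $[0,1]$, $S^1$ and $T_{II,k}$.

Suppose that $A$ has the ideal property and that the dimensions of the spaces $X$ are bounded. Gong, Jiang, Li and Pasnicu [GJLP] showed that the spaces can then be chosen among $\{pt\}$, $[0,1]$, $S^1$, $S^2$, $T_{II,k}$, $T_{III,k}$. Jiang [J] went on to prove that $A$ is an $A\mathcal{HD}$ algebra, and on this basis such algebras were classified in [GJL]. An extension to very slow dimension growth is announced in [GJLP, 2.6], with the proof deferred.

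We replace the dimension bound by an intrinsic condition that is both necessary and sufficient. Our result, Theorem 3.2, is that \emph{for an $AH$ algebra $A$ with the ideal property, the following are equivalent:
\begin{itemize}\itemsep0pt
\item $A$ is an $A\mathcal{HD}$ algebra;
\item $A$ has an $AH$ decomposition with no (or with slow) dimension growth;
\item $A$ has finite nuclear dimension;
\item $A$ has strict comparison (or merely $r$-comparison for some $r$).
\end{itemize}
If $A$ has no elementary subquotients, they are equivalent to $A\cong A\otimes\mathcal Z$}, where $\mathcal Z$ is the Jiang--Su algebra. Villadsen's simple $AH$ algebras [V] fail these conditions. The ideal property cannot be omitted: Tikuisis [Ti] found $\mathcal Z$-stable $AH$ algebras that cannot be approximated by subhomogeneous algebras of low dimension.

Two cases were known. For real rank zero and slow dimension growth, the reduction is due to Dadarlat [D] and Gong [G1]. For simple unital algebras, the equivalences follow from Gong's reduction theorem [G2], the regularity results of Winter and Toms [W2, To2] (see also [Th]), and Lin's classification theorem [Lin]. That route passes through the classification of simple $\mathcal Z$-stable algebras, and is not available here. The relations between nuclear dimension, the Cuntz semigroup and $\mathcal Z$-stability for non-simple algebras are studied in [RT] and in the recent preprints [OA]. Those results do not give inductive limit decompositions, and we do not use [OA].

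The main step is a decomposition theorem (Theorem 2.16) of the kind introduced by Gong [G2], proved without reference to the dimension of the target. Using comparison, we perturb a homomorphism from $C(X)$ so that almost all of its spectral mass sits at the vertices of a grid. The difference between it and a homomorphism factoring through an interval is then a Cuntz pair with values in a tracially small subalgebra. This difference is absorbed by stable uniqueness, applied once and for all inside matrices over the complex itself (Lemma 2.6). The almost central elements needed for the perturbation are built by a technique of Winter [W2] (see also [RT]). The idea of making boundaries small comes from mean dimension theory; compare [N].

Section 2 contains the preparatory results and ends with the decomposition theorem. The main theorem is proved in Section 3.

\bigskip\noindent\textbf{\S2. Preparation}

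\head{2.1.} A \emph{map} between $C^*$-algebras is a completely positive contraction, and a \emph{homomorphism} is a $*$-homomorphism. We write $\her(a)$ for the hereditary subalgebra generated by $a\geq 0$, and $\bullet$ for an unspecified matrix size. For a space $X$ with a base point, $C_0(X)$ denotes the functions vanishing at that point. A \emph{list} $\gamma=(z_1,\dots,z_l)$ of points of $X$ defines $\gamma(f)=\diag(f(z_1),\dots,f(z_l))$, which we regard as a scalar matrix over any unital algebra.

Every $AH$ algebra has a decomposition with injective connecting maps whose spectra are connected finite simplicial complexes ([Bla], [EGL]; see [GJLP, 2.5]). After tensoring with the compact operators $\K$, it is therefore the closure of an increasing union of algebras
$$A_n=\bigoplus_j C(X_{n,j})\otimes\K .$$
We then say that it is in \emph{standard form}.

\head{2.2.} For a lower semicontinuous trace $\tau$ put $d_\tau(a)=\lim_n\tau(a^{1/n})$. A nuclear $C^*$-algebra $A$ has \emph{$r$-comparison} if $a\precsim b_0\oplus\dots\oplus b_r$ whenever $a,b_i\in(A\otimes\K)_+$ and there is $\lambda<1$ with $d_\tau(a)\leq\lambda d_\tau(b_i)$ for all $i$ and all such $\tau$ (see [RT, \S2]). The case $r=0$ is \emph{strict comparison}. It is equivalent to almost unperforation of the Cuntz semigroup $\Cu(A)$ [ERS]. Throughout, $s=r+1$.

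For $A$ in standard form, we use $r$-comparison in two ways.
\begin{itemize}
\item[(C1)] If $a,b\in(A_m)_+$ and $2\rank a(y)\leq\rank b(y)$ at every point $y$, then $a\precsim b\otimes1_s$.
\item[(C2)] Let $q\in A_m$ be a projection, $a\in M_\bullet(qAq)_+$ and $b_0,\dots,b_r\in(qAq)_+$. If $2d_\tau(a)\leq d_\tau(b_i)$ and $d_\tau(b_i)>0$ for all $i$ and all tracial states $\tau$ of $qAq$, then $a\precsim\bigoplus b_i$.
\end{itemize}
The first holds because traces on $A_m$ are integrals of $\Tr$. In the second, each $b_i$ is full in $qAq$, since nonzero quotients of $qAq$ have tracial states. So the inequality also holds for traces with $\tau(q)=\infty$, and it is trivial when $\tau(q)=0$.

Recall that if $a\precsim b$ and $\eta>0$, there is $y$ with $y^*y=(a-\eta)_+$ and $yy^*\in\her(b)$.

\head{2.3.} Put $\uK(D)=K_0(D)\oplus\bigoplus_{k\geq2}K_0(D;\Z/k)$, where $K_0(D;\Z/k)=K_0(D\otimes C_0(T_{II,k}))$. A given class can be pushed forward by any sufficiently multiplicative map.

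Let $D$ be a finite direct sum of blocks, or stabilized blocks, with connected spectra. A class in $\uK(D)$ is \emph{reduced} if every irreducible representation sends it to $0$. For example, the reduced classes of $C(X)$ are those coming from $C_0(X)$. Homomorphisms between such algebras preserve reduced classes, and a class of a corner is reduced if and only if its image is. In an inductive limit of such algebras, with a specified decomposition, a class is called reduced if it comes from a reduced class at some finite stage.

A sequence of maps $\sigma_n:D\to D_n$ is \emph{admissible} if it is asymptotically multiplicative and, for each reduced $\xi\in\uK(D)$, the class $(\sigma_n)_*\xi$ is reduced for all large $n$. This plays the role of the quasi-$\mathcal P\underline K$-homomorphisms of [G2]. We need two observations.
\begin{itemize}
\item[(a)] If $(\sigma_n)$ is admissible, and $(\sigma_{n,m})_m$ is an admissible sequence on $D_n$ for each $n$, then $(\sigma_{n,m(n)}\circ\sigma_n)_n$ is admissible whenever $m(n)$ grows fast enough. This follows from separability and the countability of $\uK(D)$.
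\item[(b)] If $D$ is the closure of the increasing union of its finite stages $D_n$, there are maps $D\to D_n$ converging pointwise to the identity, by nuclearity and Arveson's theorem. They form an admissible sequence, because close projections are equivalent. In standard form, the ranges may be taken in corners $\bigoplus_jM_\bullet(C(X_{n,j}))$ of $A_n$.
\end{itemize}

The ideal property enters only through the next lemma, which is essentially due to Pasnicu [Pa].

\head{Lemma 2.4.} {\it Let $A=\lim A_n$ have the ideal property, where $A_n=\bigoplus_jC(X_{n,j})\otimes\K$ and the $X_{n,j}$ are connected. The connecting maps need not be injective. Let $b\in(A_n)_+$, let $\phi:C(X)\to A_n$ be a homomorphism with $X$ compact metric, let $\delta>0$ and let $k\geq1$. For all large $m$, the following hold in every block of $A_m$.

(a) The image of $b$ has norm less than $\delta$, or it vanishes at no point.

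(b) The spectra of $\phi$ at any two points of the block are within Hausdorff distance $\delta$.

(c) If $\phi(1)$ has rank less than $k$ in the block, then the spectrum of $\phi$ in the block is a finite disjoint union of closed sets of diameter less than $\delta$.}

\begin{proof}
Let $L_m\subset A_m$ and $L\subset A$ be the ideals generated by $b$. Let $J_m$ be the ideal generated by the projections of $L_m$. It is a sum of blocks, on which $b$ vanishes nowhere. Every projection of $L$ is equivalent to one coming from some $L_m$. Hence $\lim J_m=L$ by the ideal property, so $\dist(b,J_m)\to0$. This proves (a).

For (b), apply (a) to finitely many elements $\phi(f_\alpha)$, where $0\leq f_\alpha\leq1$, the supports have diameter less than $\delta$, and the sets $\{f_\alpha=1\}$ cover $X$. For (c), apply (b) with $\delta/2k$. The spectrum is then covered by fewer than $k$ closed balls of radius $\delta/2k$, and we group these into chains of intersecting balls.
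\end{proof}

We use the stable uniqueness theorem of Dadarlat and Eilers in the following form.

\head{Proposition 2.5.} {\it Let $X$ be compact metric and $J$ a $\sigma$-unital $C^*$-algebra. Let $\phi,\psi:C(X)\to M_k(M(J))$ be unital homomorphisms that agree modulo $M_k(J)$, with $[\phi,\psi]=0$ in $KK(C(X),J)$. For every finite $F\subset C(X)$ and $\eps>0$ there are a list $\gamma$ and a unitary $u\in1+M_\bullet(J)$ with}
$$\|u(\phi(f)\oplus\gamma(f))u^*-\psi(f)\oplus\gamma(f)\|<\eps\qquad(f\in F).$$

\begin{proof}
By [DE] (see also [Sch, \S2]), a Cuntz pair with trivial class becomes approximately unitarily equivalent, through unitaries in $1+J\otimes\K$, after adding any absorbing representation. Let $\gamma_\infty$ be the sum of the evaluations at a dense sequence of points, each repeated infinitely often. Then $\gamma_\infty\oplus0_\infty$ is absorbing by Kasparov's theorem [K]. Approximate the resulting unitary by one in $1+M_\bullet(J)$. We may assume $1\in F$, so this unitary almost commutes with $1\oplus1\oplus0$. Compress by that projection and take the polar part.
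\end{proof}

\head{Lemma 2.6.} {\it Let $Z$ be a connected finite CW complex with vertex set $V$, let $z_0\in V$, and put $J=\{f\in C(Z):f|_V=0\}$. There are continuous functions $c:[0,1]\to Z$, $t:Z\to[0,1]$ and $h:Z\to Z$, with $h(V)=\{z_0\}$ and $h$ homotopic to the identity relative to $z_0$, such that the following holds. For every finite $F\subset C(Z)$ and $\eps>0$ there are a list $\gamma$ and a unitary $u\in1+M_\bullet(J)$ with
$$\|u\diag(f,f(z_0),\gamma(f))u^*-\diag(f\circ c\circ t,\ f\circ h,\ \gamma(f))\|<\eps\qquad(f\in F).$$
The same is then true for every list extending $\gamma$.}

\begin{proof}
Let $T$ be a maximal tree in $Z$, and let $c$ be a path in $T$ passing through all vertices. By Tietze's theorem choose $t$ with $c(t(v))=v$ for $v\in V$. Extend a contraction of $T$ onto $z_0$, fixing $z_0$, to a homotopy $h_\lambda:Z\to Z$ with $h_0=\mathrm{id}$. Put $h=h_1$.

The homomorphisms $\Phi_0(f)=\diag(f,f(z_0))$ and $\Phi_1(f)=\diag(f\circ c\circ t,f\circ h)$ agree on $V$. Join them in three stages. First follow $\diag(f\circ h_\lambda,f(z_0))$. Next exchange the two entries by a rotation. Finally follow $\diag(f\circ h_{1-\lambda}\circ c\circ t,f\circ h)$.

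At a vertex, the second stage is constant and the third is the reverse of the first. Regard the whole homotopy as a continuous function $Z\times[0,1]\to\mathrm{Hom}(C(Z),M_2)$. Its restriction to each $\{v\}\times[0,1]$ is then a null-homotopic loop. By the homotopy extension property we can make these loops constant without changing the two ends. Thus $(\Phi_0,\Phi_1)$ is homotopic through Cuntz pairs to $(\Phi_0,\Phi_0)$, and Proposition 2.5 applies.
\end{proof}

\head{2.7.} A \emph{wedge} will mean a finite wedge of copies of $S^1$, $S^2$, $T_{II,k}$ and $T_{III,k}$; the empty wedge is a point. Let $\HH$ be the class of finite direct sums of blocks $PM_l(C(Y'))P$, with $Y'$ a wedge or $[0,1]$. Since $\dim Y'\leq3$, we have the following facts.
\begin{itemize}
\item[(H1)] $K^0(Y')=\Z\oplus H^2(Y')$ and $K^1(Y')=H^1(Y')\oplus H^3(Y')$. Vector bundles are determined by their $K^0$-classes, and a bundle of rank $N$ has a trivial subbundle of rank $N-1$. In rank at least two, a unitary with trivial $K_1$-class is connected to $1$.
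\item[(H2)] Every class in $H^2(Y')$ is the pull-back of the generator under a continuous function $Y'\to S^2$. Every class killed by $k$ in $H^2(Y')$, respectively $H^3(Y')$, is a pull-back of the generator from $T_{II,k}$, respectively $T_{III,k}$.
\item[(H3)] There are universal constants $N_0$ and $L_0$ with the following property. In a block of rank at least $N_0$, a unitary joined to $1$ through unitaries of determinant one is joined to $1$ by a unitary path of length at most $L_0$.
\end{itemize}
Fact (H2) follows from cellular approximation. Indeed, the three spaces are the $3$-, $2$- and $3$-skeleta of models of $K(\Z,2)$, $K(\Z/k,1)$ and $K(\Z/k,2)$; classes killed by $k$ are Bocksteins; and the torsion of $H^2(Y')$ is carried by two-dimensional wedge summands. Fact (H3) is a theorem of Phillips [Ph, \S3].

The next lemma is a version of [G2, Lemma 5.30] and [GJLP, Lemma 3.6]. We prove it in the form we need.

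\head{Lemma 2.8.} {\it Let $Y$ be a wedge, $F\subset C(Y)$ finite and $\eps>0$. There is a list $\gamma$ with the following property. If $\sigma_n:C(Y)\to H_n\in\HH$ is an admissible sequence of unital maps, then for all large $n$ the map $\sigma_n\oplus\gamma$ is within $\eps$ on $F$ of a homomorphism $C(Y)\to M_\bullet(H_n)$.}

\begin{proof}
We first allow $\gamma$ to depend on the sequence. Put $Q=\prod H_n/\bigoplus H_n$, and let $\sigma:C(Y)\to Q$ be the induced homomorphism. An element $z$ of $K_*(Q)$ or $\uK(Q)$ has components $z_n$, defined for large $n$. By (H1), an element of $K_0(Q)$ with zero components is zero.

We claim that a \emph{torsion} element of $K_1(Q)$ with zero components is zero. Represent it by unitaries $u_n\in M_a(H_n)$ connected to $1$, with $a\geq N_0$ fixed. Write $u_n=e^{ig_n}v_n$, where $g_n$ is central and self-adjoint, and $v_n$ is joined to $1$ through unitaries of determinant one. By (H3), our element is the class of $(e^{ig_n})$. If $k$ times this class is zero, then for a fixed $b$ and all large $n$ the unitaries $e^{ikg_n}\oplus1_b$ are joined to $1$ by paths of bounded length. Taking determinants shows that the oscillation of $g_n$ on the blocks is uniformly bounded. So the $g_n$ can be chosen uniformly bounded, and the claim follows.

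For a space $W$, call a class in $KK(C_0(W),Q)$ \emph{liftable} if it is induced by a homomorphism $C_0(W)\to M_a(\prod H_n)$ for some $a$. Sums of liftable classes are liftable. By (H1), $M_2(H_n)$ contains a projection that is trivial of rank one in each block. Hence any choice of based continuous functions from the spectra of the blocks to $W$ gives a liftable class. We show that the restriction $\sigma_W$ of $\sigma$ to $C_0(W)$ has liftable class, for each wedge summand $W$ of $Y$.

If $W=S^1$, every class in $KK(C_0(W),Q)=K_1(Q)$ is liftable, because unitaries lift.

If $W=S^2$, then $KK(C_0(W),Q)=K_0(Q)$. By (H2), every element whose components have rank zero in all blocks is liftable. This applies to $\sigma_W$ by admissibility.

Let $W=T_{II,k}$. By (H2) there is a liftable $\psi$ that agrees with $\sigma_W$ on $K_0(C_0(W))=\Z/k$. The extension $0\to C_0(\R^2)\to C_0(W)\to C_0(S^1)\to0$ shows that $[\sigma_W]-[\psi]$ comes from $KK(C_0(S^1),Q)$. So this difference is liftable, and hence so is $[\sigma_W]$.

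Let $W=T_{III,k}$. By (H2) and the claim, there is a liftable $\psi$ that agrees with $\sigma_W$ on $K_1(C_0(W))=\Z/k$. Now use $0\to C_0(\R^3)\to C_0(W)\to C_0(S^2)\to0$, whose boundary map is multiplication by $k$. It shows that $[\sigma_W]-[\psi]$ is the image of some $z\in KK(C_0(S^2),Q)=K_0(Q)$, and that $kK_0(Q)$ has zero image. It also gives $\xi\in K_0(C_0(W);\Z/k)$ restricting to the Bott element modulo $k$. The reduction of $z$ modulo $k$ is $\sigma_*\xi-\psi_*\xi$, whose components are reduced. So for large $n$ all ranks of $z_n$ are divisible by $k$. Subtracting $k$ times a difference of trivial projections, which fit in a fixed matrix size by (H1), we may assume that these ranks are zero. Then $z$ is liftable by the case of $S^2$, and hence so is $[\sigma_W]$.

Adding over the summands gives a unital homomorphism $\psi:C(Y)\to M_a(\prod H_n)$. In $KK(C(Y),Q)$ it has the same class as the sum of $\sigma$ and $a-1$ evaluations at the base point. Apply Proposition 2.5 with $J=Q$ and lift the unitary. This gives a list that works for the given sequence.

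It remains to make $\gamma$ independent of the sequence. Let $\gamma_l$ consist of the first $l$ terms of a dense sequence in $Y$, each repeated $l$ times. Suppose that every $\gamma_l$ fails for some admissible sequence. By 2.3(a) we obtain one admissible sequence $(\sigma_l)$ such that no $\sigma_l\oplus\gamma_l$ is within $\eps$ on $F$ of a homomorphism. Some list $\gamma$ works for $(\sigma_l)$ with $\eps/2$. For large $l$, the list $\gamma_l$ has a sublist that is within $\eps/2$ of $\gamma$ on $F$. This is a contradiction.
\end{proof}

\head{2.9.} Let $Z$ be a connected finite complex. By a \emph{Goodearl algebra over $Z$} we mean a limit $\GG=\lim M_{k_i}(C(Z))$, with $k_1=1$ and connecting maps
$$g\mapsto\diag(g,g(z_{i,1}),\dots,g(z_{i,l_i-1})),$$
where $l_i\geq2$ is divisible by $i$ and the $i$-th list is $1/i$-dense. The first list may begin with any prescribed list. The algebra $\GG$ is simple and unital, and has real rank zero [Goo]. Moreover
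$$K_0(\GG)=\mathbb Q\oplus\widetilde K^0(Z),\qquad K_1(\GG)=K^1(Z),$$
with unit $(1,0)$ and the strict order given by the first coordinate. The reduced classes in $K_0(\GG)$ are exactly the infinitesimal ones. Every class in $K_0(\GG;\Z/k)$ is reduced, because $k$ divides infinitely many $l_i$. Hence any isomorphism between Goodearl algebras preserves reduced classes.

Choose a wedge $Y$ with the same $K$-groups as $Z$. Simple unital $AH$ algebras of real rank zero with no dimension growth are classified by $(K_0,K_0^+,[1],K_1)$ ([EG], together with [D] or [G1]). So $\GG$ is isomorphic to a Goodearl algebra over $Y$.

Let $\CC$ be the class of finite direct sums of matrix algebras over $\C$, over $C[0,1]$ and over Goodearl algebras. Each $C\in\CC$ has its defining decomposition. It also has a \emph{low-dimensional decomposition} $C=\overline{\bigcup B_i}$ with $B_i\in\HH$, obtained by passing to wedges. The two have the same reduced classes.

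\head{Proposition 2.10.} {\it Let $C\in\CC$, let $B$ be a stage of its low-dimensional decomposition, let $E\subset B$ be finite and let $\eps>0$. If $\sigma_n:C\to H_n\in\HH$ is admissible, then for all large $n$ the map $\sigma_n$ is within $\eps$ on $E$ of a homomorphism $B\to H_n$.}

\begin{proof}
The units of the summands of $C$ lift to orthogonal projections in $H_n$, so we may treat one summand at a time. Matrix algebras over $\C$ and $C[0,1]$ are semiprojective. So assume that $C$ is a matrix algebra over a Goodearl algebra and $B=M_l(C(Y))$. Let $\gamma$ be given by Lemma 2.8 for the matrix entries of $E$ and $\eps/4l^2$.

The embedding of $B$ in a later stage $B'=M_{lK}(C(Y))$ is, up to a permutation, the $l\times l$ amplification of $f\mapsto f\oplus\gamma'(f)$. If the stage is late enough, $\gamma'$ has a sublist that is within $\eps/4l^2$ of $\gamma$ on those entries. Lift the matrix units of $B'$ to $H_n$. Up to errors tending to zero, $\sigma_n|_{B'}$ is then the $lK\times lK$ amplification of an admissible sequence of unital maps $\sigma_n'$ from $C(Y)$ into corners of $H_n$. Lemma 2.8 approximates $\sigma'_n\oplus\gamma'$ by a homomorphism, and its $l\times l$ amplification is as required.
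\end{proof}

\head{2.11.} In 2.11--2.15, $A$ is in standard form and has $r$-comparison. We are given nonzero projections $q_k\in A_{m_k}$ such that, in each block, $q_k$ is zero or has rank at least $k$. Fix a free ultrafilter $\omega$ and put $\AAA=\prod_\omega q_kAq_k$. Let $\TT$ be the weak$^*$ closure of the set of tracial states $\lim_\omega\tau_k$, with $\tau_k\in T(q_kAq_k)$. For self-adjoint $b=(b_k)\in\AAA$,
$$\sup_{\tau\in\TT}\tau(b)=\lim_\omega\ \sup_{\tau\in T(q_kAq_k)}\tau(b_k).$$
So strict tracial inequalities in $\AAA$ hold for $\omega$-almost all $k$. Also, the usual diagonal argument applies to countable families of norm conditions and uniform tracial conditions.

By a \emph{tuple} we mean commuting self-adjoint elements $x=(x_1,\dots,x_d)$ of a corner $p\AAA p$. The functional calculus $f(x)$ is taken in that corner.

\head{Lemma 2.12.} {\it For every positive contraction $b\in\AAA$ and $\eta>0$ there is a positive contraction $a\in\her(b)$ with}
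$$\Big|\tau(a)-\frac{\tau(b)}{2s^2}\Big|\leq\eta,\qquad\tau(a^2)\geq\frac{\tau(b)}{2s^4}-\eta\qquad(\tau\in\TT).$$

\begin{proof}
Represent $b$ by positive contractions $b_k\in q_kA_{m}q_k$, where $m=m(k)\geq m_k$. Put $b_k'=(b_k-\eta)_+$. On the spectrum of $A_m$ define
$$R(y)=\frac{\Tr b_k'(y)}{2s},\qquad w(y)=\diag\big(\min\{1,(R(y)-j)_+\}\big)_{j\geq1}.$$
Then $w\in A_m$, and at every point
$$\rank w\leq R\leq\frac{\rank b_k'}{2s},\qquad R-2\leq\Tr w^2\leq\Tr w\leq R .$$
By (C1) there are $y_1,\dots,y_s$ with $\sum y_i^*y_i=w':=(w-1/k)_+$ and $y_iy_i^*\in\her(b_k')$. Put $a_k=s^{-1}\sum y_iy_i^*$.

Let $\tau\in T(q_kAq_k)$, extended to the ideal generated by $q_k$. On the blocks of $A_m$ where $q_k\neq0$, it is the integral of $\Tr$ against a measure of total mass at most $1/k$. So $\tau(w')$ and $\tau(w'^2)$ both equal $\tau(b_k')/2s+O(1/k)$. We have $\tau(a_k)=\tau(w')/s$, and
$$\tau(a_k^2)\geq s^{-2}\sum\tau((y_iy_i^*)^2)=s^{-2}\sum\tau((y_i^*y_i)^2)\geq s^{-3}\tau(w'^2).$$
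Thus $a=(a_k)$ satisfies the estimates. It lies in $\her(b)$ because $\min\{1,b/\eta\}$ acts as a unit on it.
\end{proof}

\head{Lemma 2.13.} {\it For every $d$ there is $\nu=\nu(d,r)\in(0,1)$ with the following property. For every $d$-tuple $x$ in $p\AAA p$ there is a self-adjoint contraction $a\in p\AAA p$, commuting with $x$, such that
$$\tau(f(x)a)=0,\qquad\tau(f(x)a^2)\geq\nu\,\tau(f(x))$$
for all continuous $f\geq0$ and all $\tau\in\TT$.}

\begin{proof}
Put $\theta=2^{-d}/2s^2$. For $n\geq1$ let $(f_\alpha)_{\alpha\in\Z^d}$ be the partition of unity on $\R^d$ consisting of products of tent functions of mesh $1/n$, with $f_\alpha$ centred at $\alpha/n$. Only finitely many $f_\alpha(x)$ are nonzero. Apply Lemma 2.12 to each of them to get $a_\alpha\in\her(f_\alpha(x))$, with the sum of the errors less than $1/n$.

For $\iota\in(\Z/2)^d$ put $a^\iota=\sum_{\alpha\equiv\iota}a_\alpha$. This is an orthogonal sum, so it is a positive contraction. Orthogonality also gives, for each $f$,
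$$\Big\|f(x)a^\iota-\sum_{\alpha\equiv\iota}f(\alpha/n)a_\alpha\Big\|\to0\qquad(n\to\infty).$$
Hence each $a^\iota$ asymptotically commutes with $x$. Let $a^{(n)}=2^{-d}\sum_\iota a^\iota$. For $f\geq0$ the cross terms satisfy $\mathrm{Re}\,\tau(f(x)a^\iota a^{\iota'})\geq-o(1)$. Therefore, uniformly in $\tau$,
$$\tau(f(x)a^{(n)})=\theta\,\tau(f(x))+o(1),$$
$$\tau(f(x)(a^{(n)})^2)\geq\frac{4^{-d}}{2s^4}\tau(f(x))-o(1)=2\theta^2\tau(f(x))-o(1).$$
A diagonal argument gives a positive contraction $a'\in p\AAA p$ that commutes with $x$ and satisfies these relations without error. Take $a=a'-\theta p$ and $\nu=\theta^2$.
\end{proof}

\head{Lemma 2.14.} {\it Let $b_1,\dots,b_L\in\AAA$ be positive contractions with $\inf_\TT\tau(b_l)>0$, and let $K\geq1$. There are a projection $e\in\AAA$ and $c_0>0$ such that:

(a) each $\her(b_l)$ contains $K$ mutually orthogonal projections equivalent to $e$;

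(b) for every positive contraction $g\in\AAA$ with $\sup_\TT\tau(g)<c_0$, there is $y\in\AAA$ with $y^*y=(2g-1)_+$ and $yy^*\in e\AAA e$.}

\begin{proof}
Apply Lemma 2.13 to the $1$-tuple $b_l$. The elements $b_la_+$ and $b_la_-$ are orthogonal and lie in $\her(b_l)$, and
$$\tau(b_la_\pm)=\tfrac12\tau(b_l|a|)\geq\tfrac\nu2\,\tau(b_l).$$
Repeating this, we find orthogonal positive contractions $b_{l,0},\dots,b_{l,r}\in\her(b_l)$ whose traces are all at least some $c>0$. Lift them to orthogonal positive contractions $b_{l,i,k}\in q_kAq_k$.

Put $c_1=c/8sK$. Let $e_k^0\in A_{m_k}$ be a projection of rank $\lfloor c_1\rank q_k\rfloor$ in each block. For $\omega$-almost all $k$ and all $\tau\in T(q_kAq_k)$,
$$c_1/2\leq\tau(e_k^0)\leq c_1,\qquad d_\tau((b_{l,i,k}-c/4)_+)\geq c/2 .$$
By (C2), the algebra $\her\big((\sum_ib_{l,i,k}-c/4)_+\big)$ contains $sK$ orthogonal copies of $e_k^0$. Group them into $K$ groups of $s$. In $\AAA$ the sums over the groups are equivalent projections in $\her(b_l)$. Let $e=(e_k)$ be one of them. This proves (a).

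Put $c_0=c_1/16$, and let $g=(g_k)$ be as in (b). For $\omega$-almost all $k$,
$$2d_\tau((g_k-1/4)_+)\leq8\tau(g_k)\leq\tau(e_k^0).$$
So $(g_k-1/4)_+\precsim e_k$ by (C2). The last sentence of 2.2 now gives $y$.
\end{proof}

A \emph{move of size $\eta$} on a tuple in $p\AAA p$ replaces one coordinate $x_i$ by $x_i+\eta a$, where $a\in p\AAA p$ is a self-adjoint contraction commuting with the tuple.

\head{Lemma 2.15.} {\it Let $x$ be a $d$-tuple in $p\AAA p$, let $\delta,c_0>0$, and put $\Gamma=\delta(\Z+\frac12)$. By finitely many moves, each of which may be taken as small as we like, $x$ can be changed into a tuple $x'$ with the following property. There is a continuous $g:\R^d\to[0,1]$, equal to $1$ on a set $\{z:\min_i\dist(z_i,\Gamma)\leq\eta_0\}$ with $0<\eta_0<\delta/2$, such that $\sup_\TT\tau(g(x'))<c_0$.}

\begin{proof}
Let $m_i(x)$ be the supremum, over $\tau\in\TT$, of the mass given to $\Gamma$ by the spectral measure of $x_i$. Put $\Gamma_\eta=\{u:\dist(u,\Gamma)\leq\eta\}$. Since $\TT$ is compact and the masses of closed sets are upper semicontinuous in $\tau$, the corresponding supremum for $\Gamma_\eta$ decreases to $m_i(x)$ as $\eta\to0$. It therefore suffices to make every $m_i$ less than $c_0/d$.

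Take $a$ from Lemma 2.13 and $0<\eta<\delta/4$. For $\tau\in\TT$, let $\mu$ be the joint spectral measure of $(x_i,a)$, with coordinates $(u,v)$. If $u+\eta v\in\Gamma$, then $u\in\Gamma_\eta$ and $v=v(u)$, where $v(u)\in[-1,1]$ is a Borel function of $u$ alone. The relations of Lemma 2.13 extend to bounded Borel functions of $u$. So
$$\int_{u\in\Gamma_\eta}(v-v(u))^2\,d\mu=\int_{u\in\Gamma_\eta}(v^2+v(u)^2)\,d\mu\geq\nu\,\mu\{u\in\Gamma_\eta\}.$$
As $(v-v(u))^2\leq4$, it follows that
$$\mu\{u+\eta v\in\Gamma\}\leq(1-\nu/4)\,\mu\{u\in\Gamma_\eta\}.$$
If $m_i(x)>0$, then for all small $\eta$ this move multiplies $m_i$ by at most $1-\nu/8$. It leaves the other coordinates unchanged. Since $\nu$ depends only on $d$ and $r$, finitely many moves suffice.
\end{proof}

We can now prove the decomposition theorem.

\head{Theorem 2.16.} {\it Let $A$ be in standard form, with the ideal property and $r$-comparison. Let $D=\bigoplus_jM_l(C(X_{n,j}))\subset A_n$, let $F\subset D$ be finite and let $\eps>0$. There are $C\in\CC$, a homomorphism $\Theta:D\to C$ preserving reduced classes, and an admissible sequence $\rho_k:C\to A$, such that}
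$$\|\rho_k\Theta(f)-f\|<\eps\qquad(f\in F,\ k\geq1).$$

\begin{proof}
Using matrix units and treating the blocks of $D$ separately, we reduce to a homomorphism $\phi:C(X)\to A_n$, with $X$ a connected finite complex and $F\subset C(X)$. We construct maps with values in $\phi(1)A\phi(1)$ such that $\rho_k\Theta$ is within $7\eps$ of $\phi$ on $F$.

\head{Step 1: the algebra $C$.} Embed $X$ as a polyhedron in $\R^d$, which we give the maximum norm. Fix a retraction onto $X$ of a compact neighbourhood $U$, and use it to extend all functions on $X$ to $U$. Choose $\delta>0$ such that $U$ contains the closed $4\delta$-neighbourhood of $X$, and such that
$$|f(z)-f(z')|<\eps\qquad(f\in F,\ z,z'\in U,\ |z-z'|\leq12\delta).$$
Let $V_0$ be a finite $\delta$-dense subset of $X$.

Let $\mathcal F$ be the finite family of all connected subsets of $U$ that are unions of closed cubes of the grid $\delta\Z^d$. For $Z\in\mathcal F$, Lemma 2.6 applied to $F|_Z$ and $\eps$ gives $c_Z,t_Z,h_Z$, a list $\gamma_Z$ and a unitary $u_Z$. Let $\GG_Z\supset C(Z)$ be a Goodearl algebra whose first list begins with $\gamma_Z$. Put
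$$C=\C^{V_0}\oplus\bigoplus_{Z\in\mathcal F}\big(C[0,1]\oplus\GG_Z\big),\qquad\Theta(f)=\big(f|_{V_0},\ (f\circ c_Z,\ f|_Z)_Z\big).$$
This homomorphism factors through the first stage of $C$, so it preserves reduced classes.

Fix a later stage $C_i$ of the defining decomposition. In it, $\GG_Z$ is replaced by $M_{K_Z}(C(Z))$, and $f|_Z$ becomes
$$\diag(f,f(z_1),\dots,f(z_{K_Z-1})),$$
where the list $(z_1,\dots,z_{K_Z-1})$ depends on $Z$ and extends $\gamma_Z$. Let $z_0$ be the base point of $Z$. By 2.3, it suffices to find a map $\rho:C_i\to\phi(1)A\phi(1)$ with three properties: it is as multiplicative as we like; it sends a given finite set of reduced classes to reduced classes; and $\rho\Theta$ is within $6\eps$ of $\phi$ on $F$.

\head{Step 2: passing to large ranks.} Choose a stage at which Lemma 2.4(b) holds for $\phi$ and $\delta$. The partial maps into its blocks have orthogonal ranges, so we may treat them separately. We therefore replace $\phi$ by one nonzero partial map. Let $N$ be the rank of $p=\phi(1)$, and let $S\subset X$ be the spectrum of $\phi$. At every point of the block, each closed $\delta$-ball centred in $S$ contains an eigenvalue of $\phi$.

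For each $k$, choose a later stage $A_{m_k}$ at which Lemma 2.4(c) holds for $\phi$, $\delta$ and $k$. Let $q_k$ be the part of $p$ in those blocks where its rank is at least $k$. This projection commutes with $\phi$. By Lemma 2.4(c), the homomorphism $(p-q_k)\phi$ is within $\eps$ on $F$ of one that factors through $f\mapsto f|_{V_0}$. We use the summand $\C^{V_0}$ for this part. If some $q_k$ is zero, we are done.

Otherwise form $\AAA$ and $\TT$ as in 2.11. Let $x$ be the tuple in $\AAA$ given by $(q_k\phi)_k$ applied to the coordinate functions. Its joint spectrum lies in $S$. If $f\geq0$ equals $1$ on a closed $\delta$-ball centred in $S$, then
\begin{equation}\label{mass}
\tau(f(x))\geq1/N\qquad(\tau\in\TT).
\end{equation}
Let $Z_*$ be the union of the grid cubes that meet the closed $3\delta$-neighbourhood of $S$. Its components belong to $\mathcal F$. From now on, $Z$ ranges over these components.

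\head{Step 3: splitting off point evaluations.} Let $w_1,\dots,w_L$ be a maximal $8\delta$-separated subset of $S$. Every point of $Z_*$ is within $12\delta$ of some $w_l$. Choose a continuous $\chi:\R^d\to\R^d$ that collapses the $2\delta$-ball around each $w_l$ to $w_l$ and moves no point by more than $2\delta$. Define $\phi_1:C(Z_*)\to\AAA$ by $\phi_1(f)=f(\chi(x))$.

Let $b_l$ be a function of $x$, with values in $[0,1]$, that equals $1$ on the $\delta$-ball around $w_l$ and vanishes outside the $2\delta$-ball. The $b_l$ are mutually orthogonal, and $\phi_1(f)$ acts on $\her(b_l)$ as the scalar $f(w_l)$.

By (\ref{mass}), Lemma 2.14 applies to the $b_l$, with $K=\sum_ZK_Z$. It gives $e$ and $c_0$. For each $Z$ and $0\leq a<K_Z$, choose $l=l(Z,a)$ with $|w_l-z_a|\leq12\delta$, and a projection $e_{Z,a}\in\her(b_l)$ equivalent to $e$. We can choose all these projections mutually orthogonal. Put $p_0=1-\sum e_{Z,a}$ and $\phi_2=p_0\phi_1$. Then $\phi_2$ is a homomorphism, and
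\begin{equation}\label{split}
\phi_1(f)=\phi_2(f)+\sum_{Z,a}f(w_{l(Z,a)})\,e_{Z,a}.
\end{equation}

\head{Step 4: concentrating the spectrum at the vertices.} Apply Lemma 2.15 to the tuple $p_0\chi(x)$ in $p_0\AAA p_0$ and to $c_0$. This gives $x'$, $g$ and $\eta_0$. Take the moves so small that their sizes add up to less than $\delta$, and that $\|f(x')-\phi_2(f)\|<\eps$ for $f\in F$. During the moves the joint spectrum stays within $3\delta$ of $S$, and hence in $Z_*$.

Let $\kappa:\R\to\R$ be the continuous function that equals $j\delta$ on $\{u:|u-j\delta|\leq\delta/2-\eta_0\}$, for each $j\in\Z$, and is affine on the remaining intervals. Applied coordinatewise, it maps each grid cube into itself. Define
$$\phi_3:C(Z_*)\to p_0\AAA p_0,\qquad\phi_3(f)=f(\kappa(x')).$$
Then $\phi_3$ is within $2\eps$ of $\phi_2$ on $F$. It is also homotopic to $\phi_2$: perform each move linearly, and then deform the identity linearly to $\kappa$.

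Let $J\subset C(Z_*)$ be the ideal of functions vanishing at all vertices. For $f\in J$, the function $f\circ\kappa$ is supported where $g=1$. Apply Lemma 2.14(b) to $g(x')$. We obtain $y\in\AAA$ such that $yy^*\in e\AAA e$ and $y^*y$ acts as a unit on $\phi_3(J)$.

\head{Step 5: a homomorphism $C_i\to\AAA$.} Fix $Z$, and write $K'=K_Z$ and $J_Z=J\cap C(Z)$. Consider the $C^*$-algebra
$$\mathcal E=\big(C(Z)\oplus M_{K'}(\C)\big)+M_{1+K'}(J_Z)\ \subset\ M_{1+K'}(C(Z)),$$
with rows and columns indexed by $*,0,\dots,K'-1$. Choose partial isometries $v_a$ from $e$ to $e_{Z,a}$. Put $y_*=\phi_3(1_Z)$ and $y_a=v_ay$. For $f\in C(Z)$, $(\lambda_{ab})\in M_{K'}(\C)$ and $(f_{\alpha\beta})\in M_{1+K'}(J_Z)$, define
$$\Lambda\big(f\oplus(\lambda_{ab})+(f_{\alpha\beta})\big)=\phi_3(f)+\sum_{a,b}\lambda_{ab}v_av_b^*+\sum_{\alpha,\beta}y_\alpha\phi_3(f_{\alpha\beta})y_\beta^* .$$
The two descriptions of an element of $J_Z$ in the $(*,*)$ entry give the same value. Also $y_\alpha^*y_\beta=0$ for $\alpha\neq\beta$, each $y_\alpha^*y_\alpha$ acts as a unit on $\phi_3(J_Z)$, and $v_av_b^*y_b=y_a$. Hence $\Lambda$ is a homomorphism. Its unit is $\phi_3(1_Z)+\sum_ae_{Z,a}$, and these units are orthogonal for different $Z$.

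Enlarge $u_Z$ by an identity matrix, so that $u_Z\in1+M_{1+K'}(J_Z)\subset\mathcal E$. On the summand $C[0,1]\oplus M_{K'}(C(Z))$ of $C_i$ define
$$\rho_\omega(g_1,g_2)=\Lambda\big(u_Z^*\diag(g_1\circ t_Z,\ g_2\circ h_Z)\,u_Z\big).$$
This makes sense because $g_2\circ h_Z$ is constant on the vertices. Do this for every component $Z$, and let $\rho_\omega$ be zero on all other summands. We obtain a homomorphism $\rho_\omega:C_i\to\AAA$. By Lemma 2.6,
$$\Big\|\rho_\omega\Theta(f)-\phi_3(f)-\sum_{Z,a}f(z_a)e_{Z,a}\Big\|<\eps\qquad(f\in F).$$
Replacing $\phi_3$ by $\phi_2$ costs $2\eps$, and replacing $z_a$ by $w_{l(Z,a)}$ costs $\eps$. By (\ref{split}) the result is $\phi_1(f)$, which is within $\eps$ of $f(x)$. Thus $\|\rho_\omega\Theta(f)-f(x)\|<5\eps$ for $f\in F$.

\head{Step 6: reduced classes.} The reduced classes of $C_i$ come from the algebras $C_0(Z)$, placed in the first diagonal entry of $M_{K_Z}(C(Z))$. Let $\xi\in\uK(C_0(Z))$, with $Z$ a component of $Z_*$. For $f\in C_0(Z)$ we have $f\circ h_Z\in J_Z$. After conjugating by $u_Z$ and rotating inside $M_{1+K_Z}(J_Z)$, the restriction of $\rho_\omega$ to $C_0(Z)$ becomes $f\mapsto\phi_3(f\circ h_Z)$. Since $h_Z$ is homotopic to the identity,
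$$(\rho_\omega)_*\xi=(\phi_3)_*\xi=(\phi_2)_*\xi=(\phi_1)_*\xi .$$
The last equality follows from (\ref{split}), because point evaluations kill $\xi$. Now $\phi_1$ is represented by \emph{homomorphisms} $\phi_{1,k}:C(Z_*)\to A_{m_k}$, namely $\phi_{1,k}(f)=q_k\phi(f\circ\chi|_S)$. So each $(\phi_{1,k})_*\xi$ is reduced.

By the Choi--Effros theorem, $\rho_\omega$ lifts to maps $C_i\to q_kAq_k$. An equality in $\uK(\AAA)$ is witnessed by a partial isometry, so it holds in the $k$-th coordinate for $\omega$-almost all $k$. For such $k$ the lift sends $\xi$ to the reduced class $(\phi_{1,k})_*\xi$. For $\omega$-almost all $k$ it is also as multiplicative as we like, and its composition with $\Theta$ is within $6\eps$ of $q_k\phi$ on $F$. Fix such a $k$, and add the homomorphism $\C^{V_0}\to(p-q_k)A(p-q_k)$ from Step 2. This gives the map $\rho$ required in Step 1.
\end{proof}

\bigskip\noindent\textbf{\S3. The proof of the main theorem}

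\head{Theorem 3.1.} {\it Let $A$ be an $AH$ algebra with the ideal property and with $r$-comparison for some $r\geq0$. Then $A$ is an inductive limit of algebras in $\HH$. In particular, $A$ has an $AH$ decomposition whose spectra have dimension at most three.}

\begin{proof}
Both hypotheses pass to $A\otimes\K$. In Steps 1--4 we assume that $A$ is in standard form.

\head{Step 1: maps out of $A$.} Let $G_1\subset G_2\subset\cdots$ be finite subsets of $A$ with dense union. By 2.3(b), after passing to a subsequence, there is an admissible sequence
$$\pi_n:A\to D_n=\bigoplus_jM_\bullet(C(X_{n,j}))$$
with $\|\pi_n(a)-a\|<2^{-n}$ for $a\in G_n$. Apply Theorem 2.16 to $\pi_n(G_n)$ and $2^{-n}$, obtaining $C_n$, $\Theta_n$ and $(\rho_{n,k})_k$.

By 2.3, we can choose a stage $B_n\in\HH$ of the low-dimensional decomposition of $C_n$, and a map $\pi_n':C_n\to B_n$ within $2^{-n}$ of the identity on $\Theta_n\pi_n(G_n)$, such that
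$$\beta_n=\pi_n'\Theta_n\pi_n:A\to B_n$$
is an admissible sequence. Then
\begin{equation}\label{back}
\|\rho_{n,k}\beta_n(a)-a\|<3\cdot2^{-n}\qquad(a\in G_n,\ k\geq1).
\end{equation}

\head{Step 2: correcting to homomorphisms.} Fix $n$, a finite set $E\subset B_n$ and $\eps>0$. We claim that every sufficiently large $k$ has the following property: for all large $m$, the map $\beta_m\rho_{n,k}$ is within $\eps$ on $E$ of a homomorphism $B_n\to B_m$.

If not, there are infinitely many $k$ for each of which infinitely many $m$ fail. For these $k$, choose failing indices $m(k)$ growing so fast that $\beta_{m(k)}\rho_{n,k}:C_n\to B_{m(k)}$ is admissible, as in 2.3(a). This contradicts Proposition 2.10.

\head{Step 3: the new system.} Fix a dense sequence in each $B_n$. We choose inductively integers $n_1<n_2<\cdots$, finite sets $E_j\subset B_{n_j}$, maps $\alpha_j:B_{n_j}\to A$ and homomorphisms $\psi_j:B_{n_j}\to B_{n_{j+1}}$. We write $\psi_{i,j}$ for the composite from $B_{n_i}$ to $B_{n_j}$.

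Start with $n_1=1$. Given $n_j$, let $E_j$ contain $\beta_{n_j}(G_{n_j})$, the set $\psi_{j-1}(E_{j-1})$ if $j>1$, and the images of the first $j$ terms of the dense sequences of $B_{n_1},\dots,B_{n_j}$. Let $\alpha_j$ be the restriction of $\rho_{n_j,k}$, with $k$ so large that $\alpha_j$ is multiplicative to within $2^{-j}$ on $E_j$ and Step 2 applies to $E_j$ and $2^{-j}$. Then choose $n_{j+1}$ and $\psi_j$ such that
\begin{equation}\label{forth}
\|\psi_j(b)-\beta_{n_{j+1}}\alpha_j(b)\|<2^{-j},\qquad\dist(\alpha_j(b),G_{n_{j+1}})<2^{-j}\qquad(b\in E_j).
\end{equation}

\head{Step 4: the isomorphism.} By (\ref{back}) and (\ref{forth}),
$$\|\alpha_{j+1}\psi_j(b)-\alpha_j(b)\|<6\cdot2^{-j}\qquad(b\in E_j).$$
Let $B=\lim(B_{n_j},\psi_j)$. The formula $\alpha(\psi_{i,\infty}(b))=\lim_j\alpha_j\psi_{i,j}(b)$ defines a homomorphism $\alpha:B\to A$, and
$$\|\alpha\psi_{j,\infty}(b)-\alpha_j(b)\|\leq12\cdot2^{-j}\qquad(b\in E_j).$$
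Since $\beta_{n_j}(G_{n_j})\subset E_j$, estimate (\ref{back}) shows that $\alpha$ has dense range. For $b\in E_j$, estimate (\ref{forth}) gives
$$\|\psi_{j,\infty}(b)\|\leq\|\psi_j(b)\|\leq\|\alpha_j(b)\|+2^{-j}\leq\|\alpha\psi_{j,\infty}(b)\|+13\cdot2^{-j}.$$
The sets $\psi_{j,\infty}(E_j)$ increase and have dense union, so $\alpha$ is isometric. Hence $B\cong A$.

\head{Step 5: removing the stabilization.} For general $A$ we have shown that $A\otimes\K=\lim B_j$ with $B_j\in\HH$. Replacing $B_j$ by $M_{2^j}(B_j)$, with the corner embeddings, does not change the limit. It ensures that every projection of the limit is equivalent to one from a finite stage that is orthogonal to any prescribed finite-stage projection.

Let $(p_n)$ be an increasing approximate unit of projections for $A$, and put $p_0=0$. Choose mutually orthogonal finite-stage projections equivalent to the differences $p_n-p_{n-1}$. Let $q_n\in B_{j_n}$ be the sum of the first $n$ of them, with $j_n$ strictly increasing. The sums of the implementing partial isometries identify $A$ with $\lim q_nB_{j_n}q_n$. These corners belong to $\HH$.
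\end{proof}

Following Gong [G1], we say that a system whose spectra are connected finite complexes has \emph{slow dimension growth} if for each $n$ there is $M$ such that
$$\min\Big\{\frac{\rank\phi^{i,j}_{n,m}(1)}{\dim X_{m,j}}\ :\ \phi^{i,j}_{n,m}\neq0,\ \dim X_{m,j}>M\Big\}\longrightarrow\infty\qquad(m\to\infty).$$
Here $\phi_{n,m}^{i,j}$ is the partial map from the $i$-th block to the $j$-th block, and $\min\emptyset=\infty$. Systems of bounded dimension satisfy this condition.

\head{Theorem 3.2.} {\it Let $A$ be an $AH$ algebra with the ideal property. The following are equivalent.
\begin{enumerate}\itemsep0pt
\item[(1)] $A$ has an $AH$ decomposition with spectra among $\{pt\}$, $[0,1]$, $S^1$, $S^2$, $T_{II,k}$, $T_{III,k}$.
\item[(2)] $A$ is an inductive limit of finite direct sums of algebras $M_l(I_k)$ and $PM_l(C(Y))P$, with $Y$ among $\{pt\}$, $[0,1]$, $S^1$, $T_{II,k}$.
\item[(3)] $A$ has an $AH$ decomposition with slow dimension growth.
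\item[(4)] $A$ has finite nuclear dimension.
\item[(5)] $A$ has strict comparison.
\item[(6)] $A$ has $r$-comparison for some $r\geq0$.
\end{enumerate}
If $A$ has no elementary subquotients, they are also equivalent to
\begin{enumerate}
\item[(7)] $A\cong A\otimes\mathcal Z$.
\end{enumerate}}

\begin{proof}
Assume (6). Theorem 3.1 gives a decomposition of bounded dimension, so (1) holds by the main theorem of [GJLP]. The implication (1)$\Rightarrow$(2) is [J, Theorem 3.2]. The algebras in (2) have decomposition rank at most two [W1], which gives (4). The implication (4)$\Rightarrow$(6) is Robert's theorem [Rob]. Both (1)$\Rightarrow$(3) and (5)$\Rightarrow$(6) are immediate.

For (3)$\Rightarrow$(5), stabilize the system. Suppose that $(k+1)x\leq ky$ and $x'\ll x$ in $\Cu(A)$. We must show that $x'\leq y$. By continuity of $\Cu$ there are $n$, positive $a,b\in A_n$ and $\eta>0$ such that
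$$x'\leq[(a-\eta)_+],\quad[b]\leq y\quad\text{in }\Cu(A),\qquad(k+1)[a]\leq k[(b-\eta)_+]\quad\text{in }\Cu(A_n).$$
By Lemma 2.4(a), after increasing $n$ we may assume that in each block either $a=0$ or $b$ vanishes nowhere. In a block of the second kind, $\rank b-\rank a\geq1$ at every point.

Let $M$ be the constant for this $n$. For large $m$, the multiplicity of each nonzero partial map $\phi=\phi^{i,j}_{n,m}$ from such a block is either at least $\dim X_{m,j}$ or less than $M$. In the first case, $\rank\phi(b)-\rank\phi(a)\geq\dim X_{m,j}$ everywhere, so $\phi(a)\precsim\phi(b)$ by [To1]. In the second case, Lemma 2.4(c) shows that, for large $m$, $\phi$ is within $\eta$ on $a$ and $b$ of a homomorphism $\phi'$ that factors through finitely many point evaluations. Then
$$(\phi(a)-\eta)_+\precsim\phi'(a)\precsim(\phi'(b)-\eta)_+\precsim\phi(b).$$
Summing over the partial maps gives $x'\leq y$.

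Finally, (7)$\Rightarrow$(5) holds for every $C^*$-algebra [R]. Conversely, (2) gives finite decomposition rank. By [RT], a separable algebra with finite decomposition rank, the ideal property and no elementary subquotients is $\mathcal Z$-stable.
\end{proof}

By [GJL], $A\mathcal{HD}$ algebras with the ideal property are classified by the invariant $\mathrm{Inv}$. It consists of the scaled ordered total $K$-theory, together with the tracial state spaces and Hausdorffized algebraic $K_1$-groups of the corners and their compatibility maps. We obtain the following consequence.

\head{Corollary 3.3.} {\it Let $A$ and $B$ be $AH$ algebras with the ideal property.

(a) Suppose that each of $A$ and $B$ is $\mathcal Z$-stable, or has finite nuclear dimension, or has strict comparison. Then $A\cong B$ if and only if $\mathrm{Inv}(A)\cong\mathrm{Inv}(B)$.

(b) For every infinite-dimensional UHF algebra $U$, the algebra $A\otimes U$ is an $A\mathcal{HD}$ algebra and has an $AH$ decomposition with spectra of dimension at most three.}

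\begin{proof}
Part (a) follows from Theorem 3.2 and [GJL]; recall that (7)$\Rightarrow$(5) needs no extra hypothesis. For (b), $A\otimes U$ is a $\mathcal Z$-stable $AH$ algebra. Its ideals have the form $I\otimes U$, so it has the ideal property.
\end{proof}

\end{document}
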